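\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{\bf Twistor Approach to NS5-brane Instantons\\ in Type IIA String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
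We construct and classify NS5-brane instanton corrections to the hypermultiplet metric of type IIA string theory on an arbitrary Calabi-Yau threefold, as formal transseries at weak coupling. We prove that quaternion-K\"ahler geometry quantizes the fivebrane action, and that linear corrections of charge $k$ are in canonical bijection with formal solutions of the holomorphic anomaly equations of level $k$. Over a Stein region of the complex structure moduli space, each of them extends to a solution of the non-linear equations, to all instanton orders and on top of any D-instanton background. The terms mixing fivebranes with antifivebranes or D-branes carry no free parameters. Symplectic and Heisenberg invariance are manifest throughout.
\end{abstract}

\section*{Introduction}

Calabi-Yau vacua of type II strings are among the few settings where one can hope to know a four-dimensional effective action with all its quantum corrections. At the two-derivative level the unsolved part is the metric on the hypermultiplet moduli space $\cM$. It must be quaternion-K\"ahler (QK) \cite{BW}, and it is corrected at one loop \cite{RSV} and by D-brane and NS5-brane instantons \cite{BBS}.

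The review \cite{Rev} describes these corrections by twistor methods. D-instantons are included there to all orders in the type IIA formulation \cite{Dinst}. Fivebranes are included only in the one-instanton approximation, by applying S-duality in type IIB \cite{APP}, and their Heisenberg and monodromy invariance holds up to phases. The first two open problems listed in \cite{Rev} include going beyond one instanton, and finding a type IIA description which reconciles symplectic invariance with the theta series required by the Heisenberg symmetry.

Later, Alexandrov and Banerjee removed the phases and proposed type IIB transition functions to all orders \cite{AB14}. Alexandrov and Bendriss computed the one-instanton metric \cite{AB23}. They also pointed out that the all orders proposal is inconsistent at the multi-instanton level, and that a type IIA formulation was still missing. For rigid Calabi-Yau manifolds, linearized solutions had been found in \cite{ASV}. We are not aware of a solution of either problem for a general Calabi-Yau.

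In this paper we solve both problems for the weak coupling expansion of the metric. We use no dualities and analyze the QK condition directly. The result, stated precisely in Theorems \ref{th1} and \ref{th2}, is the following.
\begin{quote}\it
Over a Stein region of the complex structure moduli space, the fivebrane completions of a given D-instanton corrected metric are parametrized by one wave function $\Psi_k$ for each $k\ge1$. These are formal solutions of the holomorphic anomaly equations with a fixed homogeneity, and they can be chosen freely.
\end{quote}

A link between fivebranes and topological strings has long been expected. Dijkgraaf, Verlinde and Vonk argued for it by T-duality \cite{DVV}, and \cite{APP} derived it for $k=1$ from S-duality. G\"unaydin, Neitzke and Pioline \cite{GNP} conjectured that a one-parameter extension of the topological amplitude controls hypermultiplet couplings. They also noted that theta functions on the Griffiths intermediate Jacobian should be classes in $H^1$. What is new here is that this structure follows from supersymmetry alone, that it exhausts the solutions, and that it survives at the non-linear level.

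All our statements concern formal series in the string coupling and in the instanton exponentials. We do not prove convergence, and we do not determine which wave functions string theory selects. The paper is organized as follows.

$\bullet$ In section 1 we write the QK condition as an equation on an $SU(2)$ connection and express its deformation complex through commuting Lax operators.

$\bullet$ In section 2 we compute the cohomology of this complex in all sectors containing fivebranes.

$\bullet$ In section 3 we solve the non-linear problem.

$\bullet$ In section 4 we give explicit formulae, derive the anomaly equations, and check the result on the universal hypermultiplet.

\section{Hypermultiplet moduli space in the twistor description}

\subsection{Perturbative moduli space}

Let $\mathfrak Y$ be a Calabi-Yau threefold with Euler characteristic $\chi$, and put $n=h^{2,1}+1$ and $c=-\chi/192\pi$. Let $B$ be a smooth open subset of its complex structure moduli space, or of a covering of it. The periods $\Omega=(X^\Lambda,F_\Lambda)$ of the holomorphic 3-form sweep out a cone over $B$. We write $\p_\Lambda=\p/\p X^\Lambda$ and
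\begin{equation}
N_{\Lambda\Sigma}=-2\,{\rm Im}\,F_{\Lambda\Sigma},\qquad
K=N_{\Lambda\Sigma}X^\Lambda\bar X^\Sigma,\qquad
K_\Lambda=\p_\Lambda K,\qquad r=\tfrac14K-c .
\end{equation}
The matrix $N$ has signature $(1,n-1)$, and $K>0$. The function $r\sim g_s^{-2}$ is the dilaton, which we take to be large. The RR fields form the vector $C=(\zeta^\Lambda,\tilde\zeta_\Lambda)$ and $\sigma$ is the NS-axion. For the pairing $\langle C,C'\rangle=\tilde\zeta_\Lambda\zeta'^\Lambda-\zeta^\Lambda\tilde\zeta'_\Lambda$ one has $\langle\p_\Lambda\Omega,\p_\Sigma\Omega\rangle=0$ and $\langle\p_\Lambda\Omega,\bar\Omega\rangle=-\I K_\Lambda$.

The pair $(C,\sigma)$ lives on the nilmanifold defined by the identifications
\begin{equation}\label{heis}
(C,\sigma)\sim\bigl(C+H,\ \sigma+2\kappa-\langle H,C\rangle-H^\Lambda\tilde H_\Lambda\bigr),
\qquad H\in\IZ^{2n},\ \kappa\in\IZ .
\end{equation}
Here the characteristics have been absorbed into a constant shift of $C$. Charts over $B$ are glued by integer symplectic transformations combined with constant Heisenberg shifts, including the shift of $\sigma$ discussed in \cite{APP}. We fix such a gluing. Nothing below depends on which one is chosen.

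The Darboux coordinates on the one-loop corrected twistor space are \cite{NPV,Rev}
\begin{equation}\label{darb}
\Xi=(\xi^\Lambda,\tilde\xi_\Lambda)=C+t^{-1}\Omega-t\,\bar\Omega,\qquad
\tilde\alpha=\sigma+\langle\Xi,C\rangle-8\I c\log t ,
\end{equation}
with $t\in\IC P^1$. To keep symplectic invariance explicit, we retain the phase of $\Omega$ as a redundant real coordinate. The redundancy is generated by
\begin{equation}
J=\I\,\bigl(X\!\cdot\!\p-\bar X\!\cdot\!\bar\p+t\p_t\bigr)-8c\,\p_\sigma ,
\end{equation}
and functions on the twistor space are those annihilated by $J$. Substituting \eqref{darb} into the contact form $\cX=-\frac12(\de\tilde\alpha+\langle\Xi,\de\Xi\rangle)$ gives
\begin{equation}\label{p0}
\cX=\frac{4r}{\I t}\,\bigl(\de t+p_0(t)\bigr),\qquad
p_0(t)=\frac{1}{8\I r}\Bigl(2u+t\bigl(\cS-\I(\p-\bar\p)K\bigr)-2t^2\bar u\Bigr),
\end{equation}
where $u=\langle\Omega,\de C\rangle$ and $\cS=\de\sigma+\langle C,\de C\rangle$. The form $p_0$ is the $SU(2)$ part of the perturbative Levi-Civita connection.

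\subsection{QK condition and its deformations}

We represent $su(2)$-valued forms by quadratic polynomials in $t$, as in $p(t)=p^+-\I tp^3+t^2p^-$. The curvature and the covariant differential are
\begin{equation}
\omega(p)=\de p-p\wedge\p_tp,\qquad \de_pa=\de a-p\wedge\p_ta+\p_tp\wedge a .
\end{equation}
Let $\cO$ be the bundle whose fiber is the $GL(4n,\IR)$ orbit of the triplet $\omega_0=\omega(p_0)$. A section of $\cO$ determines a metric and an almost quaternionic structure. If it is the curvature of a connection $p$, it is covariantly closed by the Bianchi identity. The metric is then QK (self-dual Einstein for $n=1$), and $p$ is the $SU(2)$ part of its Levi-Civita connection \cite{Swann}. Conversely, the $SU(2)$ curvature of a QK metric is proportional to its triplet of two-forms. At fixed scalar curvature, the equation to be solved is therefore
\begin{equation}\label{QK}
\omega(p)\in\cO .
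\end{equation}
Its gauge symmetries are $SU(2)$ rotations and diffeomorphisms.

Write $T_\IC\cM=\mathsf E\otimes\mathsf H$, with $\mathsf E$ and $\mathsf H$ of rank $2n$ and $2$. The kernel $\cD_t$ of $\omega_0(t)$ is $\mathsf E$ times the line in $\mathsf H$ labeled by $t$. Restricting a $q$-form $a(t)$ to $\cD_t$ gives a surjective map $\rho$ onto $\Lambda^q\mathsf E\otimes S^{q+2}\mathsf H$.

\begin{lemma}\label{lem1}
(i) On one-forms, $\ker\rho$ consists of the contractions $\iota_v\omega_0$ with vectors $v$.
(ii) On two-forms, $\ker\rho$ is the tangent space to $\cO$ at $\omega_0$.
(iii) For any connection $p$ and any section $\omega'$ of $\cO$, the form $\de_p\omega'(t)$ vanishes on $\ker\omega'(t)$.
\end{lemma}

\begin{proof}
In (i) and (ii) the indicated space lies in $\ker\rho$, so it suffices to compare dimensions. For one-forms, $\dim\ker\rho=12n-8n=4n$. For two-forms,
$\dim\ker\rho=6n(4n-1)-5n(2n-1)=14n^2-n$, which is the dimension of $GL(4n,\IR)/Sp(n)$. For (iii), regard $\omega'$ as a form on $\cM\times\IC$. Then $\de_p\omega'$ is the restriction of $\de\omega'+\p_tp\wedge\omega'$ to $\ker(\de t+p)$. Evaluate it by Cartan's formula on three vector fields from the kernel of $\omega'$. In every term one of them is inserted into $\omega'$.
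\end{proof}

\subsection{Lax operators}

For $v\in\IC^{2n}$ let $T(v)=v\cdot\p_C-\langle C,v\rangle\p_\sigma$. These vector fields are invariant under \eqref{heis} and obey $[T(v),T(v')]=-2\langle v,v'\rangle\p_\sigma$. Put
\begin{equation}
T_\Lambda=T(\p_\Lambda\Omega),\qquad T=X^\Lambda T_\Lambda,\qquad
\nabla_\Lambda=\p_\Lambda-\I K_\Lambda\p_\sigma ,
\end{equation}
and denote complex conjugates by a bar. A direct substitution shows that
\begin{equation}
V_\Lambda=t\nabla_\Lambda-T_\Lambda,\qquad \tilde V_\Lambda=\bar\nabla_\Lambda+t\,\bar T_\Lambda
\end{equation}
commute with each other and annihilate the functions \eqref{darb}. They are the Lax operators of the rigid c-map, coupled to the line bundle of the QK/HK correspondence \cite{Rev}.

Let $V$ be any of these fields and $f=4r/\I t$. Then $V$ lies in the kernel of $\cX$ and of
$\de\cX=(\de f-f\p_tp_0)\wedge(\de t+p_0)+f\omega_0$.
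Hence $V$ is a horizontal lift of a vector in $\cD_t$, and $Vf=f\,\p_tp_0(V)$. The last relation means that $\de_{p_0}$ acts on $f\rho(a)$ as the ordinary differential along the Lax operators. For $r\ne-2c$ the fields $\nabla_\Lambda,\bar\nabla_\Lambda,T_\Lambda,\bar T_\Lambda$ project to a frame on $\cM$. So the Lax operators give a basis of $\cD_t$ for every $t$, after division by $t$ at infinity.

We therefore identify $\rho(a)$ with $f\rho(a)$ and introduce Grassmann variables $\psi^\Lambda,\bar\psi^\Lambda$ dual to this basis. They have $J$-charges $0$ and $-1$, where $t$ has charge $1$. The operator $\de_{p_0}$ descends to
\begin{equation}\label{cplx}
D=\psi^\Lambda V_\Lambda+\bar\psi^\Lambda\tilde V_\Lambda\quad\mbox{acting on}\quad
\cC^q=\Bigl\{\,\sum_{m=-1}^{q+1}t^mh_m\ \mbox{ of $J$-charge zero}\Bigr\},
\end{equation}
where $h_m$ has degree $q$ in $\psi,\bar\psi$. This is Salamon's twistor complex \cite{Sal} in a convenient frame. By Lemma \ref{lem1}, $H^1(\cC)$ is the space of linearized solutions of \eqref{QK} modulo gauge symmetries. Under a change of symplectic frame $\psi^\Lambda$ transforms as $\de X^\Lambda$, and $D$ is invariant.

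\subsection{Instanton sectors}

Put $R=\sqrt K$. By a {\it series} we mean a finite sum of formal expressions $\sum_{j\ge0}R^{s-j}f_j$ with $s\in\IR$. Here $f_j$ is a polynomial in $\log R$ whose coefficients are smooth and invariant under real rescalings of $\Omega$. The power of $R$ is called the {\it order}. Tensors are treated componentwise in a scale invariant frame. A {\it transseries} is a formal sum
\begin{equation}\label{trans}
\sum_{\beta,\nu}e^{-\pi\beta K-A_\nu}f_{\beta,\nu},\qquad
A_\nu=4\pi\sum_{\gamma\in\nu}|\langle\gamma,\Omega\rangle| ,
\end{equation}
where $\beta\ge0$ is an integer, $\nu$ is a finite multiset of D-brane charges, and $f_{\beta,\nu}$ is a series. We call $(\beta,\nu)$ a {\it sector}. Sectors add under multiplication. Since $\pi K=4\pi(r+c)$, the number $\beta$ counts fivebrane actions.

The series $f_{\beta,\nu}$ is defined over an open set $B_\nu\subset B$. We require $B_\emptyset=B$ and $B_{\nu+\nu'}\subset B_\nu$, and that $A_\nu$ be smooth and positive over $B_\nu$ for $\nu\ne\emptyset$.

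A {\it D-instanton background} is a real transseries solution $p_{\rm D}$ of \eqref{QK} that contains only sectors with $\beta=0$ and equals $p_0$ in the sector $(0,\emptyset)$. We take it as an input. The simplest example is $p_0$ itself. The physical one is the saddle point expansion of the construction of \cite{Dinst}, where $B_\nu$ excludes the walls of marginal stability and the massless loci relevant for $\nu$.

\section{Fivebranes in the one-instanton approximation}

We say that a function has {\it charge} $k$ if it is proportional to $e^{-\pi\I k\sigma}$. The operator $D$ preserves sectors and charges. We will repeatedly use two elementary facts.
\begin{itemize}
\item[(a)] If a null-homotopic chain map induces an isomorphism on cohomology, the cohomology vanishes.
\item[(b)] Equations on series can be solved order by order. Hence a chain map which induces an isomorphism on the cohomology of the leading part of the differential does so for the full differential. Similarly, if the leading cohomology sits in degree zero, so does the full one, and every leading class extends to a cocycle.
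\end{itemize}

\subsection{Quantization of the fivebrane action}

For the next statement $\beta$ need not be an integer.

\begin{proposition}\label{prop1}
Let $\beta>0$ be real. If $\nu\ne\emptyset$, the complex $\cC$ is acyclic in the sector $(\beta,\nu)$. If $\nu=\emptyset$, its cohomology is supported on the charges $k=\pm\beta$.
\end{proposition}

\begin{proof}
Complex conjugation combined with $t\mapsto-1/\bar t$ reverses the charge, so we may restrict to $k\ge0$. Give $t$ the order $-1$ and give $\psi,\bar\psi$ the order $0$. Let $\cC_+\supset\cC$ be the complex where all powers $t^m$ with $m\ge-1$ are allowed, finitely many at each order.

Introduce $\iota=X^\Lambda\p/\p\psi^\Lambda$ and $\bar\iota=\bar X^\Lambda\p/\p\bar\psi^\Lambda$, and let $n_\psi,n_{\bar\psi}$ count the Grassmann variables. After the exponential in \eqref{trans} is factored out, one finds
\begin{align}
\{D,t^{-1}\iota\}&=-\pi(k+\beta)K-t^{-1}T-\tfrac12A_\nu+X\!\cdot\!\p+n_\psi ,\label{Pinf}\\
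\{D,\bar\iota\}&=\pi(k-\beta)K-\tfrac12A_\nu+t\,\bar T+\bar X\!\cdot\!\bar\p+n_{\bar\psi}.\label{Pzero}
\end{align}
The terms $K$ and $t^{-1}T$ have order 2, $A_\nu$ has order 1, and the rest have order 0.

In degree $q$ the quotient $\cC_+/\cC$ consists of Laurent polynomials in $t$ modulo the powers $t^m$ with $m\le q+1$. Thus $t^{-1}\iota$ acts on it, and $t^{-1}T$ is nilpotent on each term. As $k+\beta>0$, the leading part of \eqref{Pinf} is invertible there, and so is the whole operator. By (a) the quotient is acyclic, so that
\begin{equation}\label{CCp}
H^q(\cC)=H^q(\cC_+).
\end{equation}
On $\cC_+$ the leading part of \eqref{Pzero} is $\pi(k-\beta)K$ for $k\ne\beta$. Its inverse is bounded in $k$, so it acts on smooth functions of $\sigma$. For $k=\beta$ and $\nu\ne\emptyset$ the leading part is $-A_\nu/2$, which is also invertible. In both cases (a) applies.
\end{proof}

Thus a linear correction proportional to $e^{-4\pi\beta r}$ exists only for integer $\beta$, and it must carry the axionic coupling $e^{\mp\pi\I\beta\sigma}$.

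\subsection{Fivebrane wave functions}

It remains to treat $\beta=k>0$ with $\nu=\emptyset$. Let $\cH$ be the space of smooth functions of charge $k$ on the nilmanifold. It is a sum of $k^n$ copies of the Schwartz space of $\IR^n$ \cite{Fol}, and on it
\begin{equation}\label{osc}
[T_\Lambda,\bar T_\Sigma]=2\pi kN_{\Lambda\Sigma},\qquad T_\Lambda^\dagger=-\bar T_\Lambda .
\end{equation}
Let $T_a=v_a^\Lambda T_\Lambda$, where the $n-1$ vectors $v_a$ span the solutions of $K_\Lambda v^\Lambda=0$. By the signature of $N$, the operators $T$ and $\bar T_a$ are creation operators, while $\bar T$ and $T_a$ are annihilation operators. The vacua form the $k^n$-dimensional space $\cF^0$ of theta functions on the Weil intermediate Jacobian. We define
\begin{equation}
\cF=\IC[T,\bar T_a]\,\cF^0,\qquad \cF_T=\IC[T^{\pm1},\bar T_a]\,\cF^0,\qquad \cG=\cF_T/\cF .
\end{equation}
The first space consists of the states of finite level. It is preserved by $\p_\Lambda$ and $\bar\p_\Lambda$, which raise the level by at most two. In the second one $T$ is formally inverted. All operators $T_\Lambda,\bar T_\Lambda,\p_\Lambda,\bar\p_\Lambda$ extend to $\cF_T$ and $\cG$ with unchanged commutation relations, because their commutators with $T$ commute with $T$. We write $\cC_+(\cF)$, and so on, for cochains with these coefficients, of bounded level at each order.

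The common kernel of the $T_\Lambda$ in $\cG$ is $\cG^0=T^{-1}\cF^0$. It is preserved by $\bar\p$, since $T_\Lambda$ depends holomorphically on $X$. Its holomorphic sections of homogeneity degree $\frac{k\chi}{24}-m$ are those which become $J$-invariant when multiplied by $t^m$. They define a holomorphic vector bundle $\cE_{k,m}$ of rank $k^n$ on $B$.

\medskip\noindent
{\bf Definition.} A {\it wave function of level $k$} is an element $\Psi\in\cC_+^0(\cG)$ such that
\begin{equation}\label{wave}
(t\,\p_\Lambda-T_\Lambda)\Psi=0,\qquad \bar\p_\Lambda\Psi=0 .
\end{equation}
The space of wave functions over $B$ is denoted by $\cW_k$.
\medskip

To a wave function we attach a scalar potential. Lift $\Psi$ to $\cF_T$ and apply the substitution
\begin{equation}\label{hat}
T^{-j}f\ \mapsto\ e^{-\pi kK}\,(T+2\pi kKt)^{-j}\,e^{-t\bar T}f,\qquad f\in\cF,
\end{equation}
where the inverse is expanded at large $t$. Call the result $\hat\Psi$. It is a Laurent series in $t$ with coefficients in $\cF$. We define
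\begin{equation}\label{phi}
\varphi=\mbox{coefficient of $t^{-2}$ in }\hat\Psi .
\end{equation}
A change of the lift affects only the powers $t^m$ with $m\ge-1$, so $\varphi$ depends only on $\Psi$.

\begin{theorem}\label{th1}
Consider the part of charge $k>0$ of the sector $(k,\emptyset)$.
\begin{enumerate}
\item $H^0(\cC)=0$, and $H^1(\cC)$ is canonically isomorphic to $\cW_k$.
\item The class of $\Psi$ is represented by
\begin{equation}\label{rep}
h=t^{-1}\bigl(\psi^\Lambda\nabla_\Lambda+\bar\psi^\Lambda\bar T_\Lambda\bigr)\varphi .
\end{equation}
\item If $B$ is Stein, then $H^q(\cC)=0$ for $q\ge2$. Moreover, the successive quotients of the filtration of $\cW_k$ by the order are $H^0(B,\cE_{k,m})$, $m\ge-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{CCp} we may work with $\cC_+(\cH)$. With $e^{-\pi kK}$ factored out,
\begin{equation}\label{Dres}
D=\psi^\Lambda(t\p_\Lambda-S_\Lambda)+\bar\psi^\Lambda(\bar\p_\Lambda+t\bar T_\Lambda),\qquad
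S_\Lambda=T_\Lambda+2\pi kK_\Lambda t .
\end{equation}

{\it Step 1: reduction to finite level.}
The leading part of \eqref{Dres} is $-\psi^\Lambda S_\Lambda$. In the basis $(X,v_a)$ it is the Koszul differential of $S=T+2\pi kKt$ and of the $T_a$. The operator $S$ is injective on $t^{-1}\cH[t]$, and its cokernel is $t^{-1}\cH$. The Koszul complex of annihilation operators has only their common kernel as cohomology. Its contracting homotopy uses the inverse of their number operator, which preserves the Schwartz space and depends smoothly on the moduli. The same holds with $\cF$ in place of $\cH$. So the leading cohomology is spanned by the classes $t^{-1}K^{-1}K_\Lambda\psi^\Lambda f$, where $f$ may depend on $\bar\psi$ and satisfies $T_af=0$.

Now apply \eqref{Pzero}, which reads $t\bar T+\bar X\!\cdot\!\bar\p+n_{\bar\psi}$. Modulo the image of $S$ one can replace $t\bar T$ by $-T\bar T/2\pi kK$. By \eqref{osc} this is the number operator of the oscillator $T$. On $J$-invariant terms of a given order and degree, $\bar X\!\cdot\!\bar\p+n_{\bar\psi}$ is a constant plus a nilpotent operator, which lowers the power of $\log R$. The sum is invertible modulo states of finite level. By (a) and (b), the quotient $\cC_+(\cH)/\cC_+(\cF)$ is acyclic.

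{\it Step 2: conjugation.}
Since $\bar T$ lowers the level, $e^{t\bar T}$ is an automorphism of $\cC_+(\cF)$ of order zero. From $[\bar T,T_\Lambda]=-2\pi kK_\Lambda$ and $[\bar\p_\Lambda,\bar T]=\bar T_\Lambda$ we get
\begin{equation}\label{Dprime}
D'\equiv e^{t\bar T}De^{-t\bar T}=\psi^\Lambda(t\p_\Lambda-T_\Lambda)+\bar\psi^\Lambda\bar\p_\Lambda .
\end{equation}

{\it Step 3: localization.}
Consider the exact sequence of complexes with differential $D'$,
\begin{equation}
0\to\cC_+(\cF)\to\cC_+(\cF_T)\to\cC_+(\cG)\to0 .
\end{equation}
The operator $\{D',\iota\}=-T+t(X\!\cdot\!\p+n_\psi)$ maps the middle complex to its analogue of $J$-charge one. It is bijective, because its leading part $-T$ is. So the middle complex is acyclic, and
\begin{equation}\label{shift}
H^0(\cC)=0,\qquad H^{q+1}(\cC)=H^q(\cC_+(\cG)).
\end{equation}
For $q=0$ the right-hand side is $\cW_k$. This proves the first claim.

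{\it Step 4: the representative.}
The map \eqref{hat} extends $e^{-\pi kK}e^{-t\bar T}$ to $\cF_T$, since $e^{-t\bar T}Te^{t\bar T}=S$. It therefore intertwines $D'$ with the operator $D$ of \eqref{cplx}. The class of $\Psi$ is thus $D\hat\Psi$, which contains only powers $t^m$ with $m\ge-1$. Write $\hat\Psi=w+t^{-2}\varphi+O(t^{-3})$ with $w\in\cC_+^0$. As $D$ is linear in $t$, collecting the powers $m\ge-1$ gives $D\hat\Psi=Dw+h$ with $h$ as in \eqref{rep}.

{\it Step 5: vanishing.}
In $\cC_+(\cG)$ reassign to $\bar\psi$ the order one. The leading part of $D'$ is then $-\psi^\Lambda T_\Lambda+\bar\p$. On $\cG$ the operator $T$ is surjective and the $T_a$ act as derivatives. Hence the cohomology of the first term is $\cG^0$, in degree zero in $\psi$.

We are left with $\bar\p$ acting on $\cG^0$-valued forms with a given power $t^m$ and a given order. There $\{\bar\p,\bar\iota\}=\bar X\!\cdot\!\bar\p+n_{\bar\psi}$ is a constant plus a nilpotent operator. The constant vanishes only at the order $\frac{k\chi}{24}-2m$, so no other order contributes. At that order the complex is the tensor product of two complexes. One is the Dolbeault complex of $\cE_{k,m}$. The other consists of polynomials in $\log K$ and $\bar\p\log K$, and its cohomology is $\IC$. The leading cohomology is therefore given by the groups $H^q(B,\cE_{k,m})$. For Stein $B$ they vanish when $q\ge1$, by Cartan's theorem B. The third claim follows from (b) and \eqref{shift}.
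\end{proof}

We add two remarks.
\begin{itemize}
\item No polarization of $H^3(\mathfrak Y,\IR)$ by A- and B-cycles enters \eqref{wave}--\eqref{rep}. These formulae are symplectic covariant and are written on the quotient by \eqref{heis}. A theta series appears only when one writes them in a frame, as in section 4.
\item The Koszul complex of the $T_\Lambda$ is the Dolbeault complex of the theta line bundle on the Griffiths Jacobian. Its curvature has one negative direction for any $h^{2,1}$, the one associated with $\Omega$. This is the geometric reason why fivebranes produce deformations, in $H^1$, and no local obstructions, in $H^2$.
\end{itemize}

\section{All orders construction}

Fix a D-instanton background $p_{\rm D}$. A {\it completion} is a real transseries solution of \eqref{QK} whose part with $\beta=0$ is $p_{\rm D}$. Two completions are {\it equivalent} if they are related by an $SU(2)$ rotation and a diffeomorphism whose generators are transseries with $\beta>0$.

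\begin{theorem}\label{th2}
Let $B$ be Stein, let $p$ be a completion of $p_{\rm D}$, and let $k\ge1$.
\begin{enumerate}
\item If a completion $p'$ agrees with $p$ for $\beta<k$, their difference in the sector $(k,\emptyset)$ defines a wave function $\Psi\in\cW_k$.
\item Every $\Psi\in\cW_k$ is obtained from some completion $p'$.
\item $\Psi=0$ if and only if $p'$ is equivalent to $p$ up to sectors with $\beta>k$.
\end{enumerate}
Consequently, the equivalence classes of completions are in bijection with $\prod_{k\ge1}\cW_k$.
\end{theorem}

\begin{proof}
Say that $(\beta',\nu')\le(\beta,\nu)$ if $\beta'\le\beta$ and $\nu'\subset\nu$. Only finitely many sectors lie below a given one, and only they enter the equation in that sector.

Fix a sector $s=(\beta,\nu)$ with $\beta>0$. Work over $B_\nu$ and discard all sectors that are not $\le s$. Suppose that a connection $p$ solves \eqref{QK} strictly below $s$. Since $\cO$ is a smooth homogeneous space, there is a transseries section $\omega'$ of $\cO$ which agrees with $\omega(p)$ strictly below $s$. The difference $G=\omega(p)-\omega'$ lies in the sector $s$. Adding to $p$ a term $a$ from this sector changes $G$ by $\de_{p_0}a$. By Lemma \ref{lem1}(ii), the condition \eqref{QK} in the sector $s$ is
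\begin{equation}\label{rec}
D\rho(a)=-\rho(G).
\end{equation}
The Bianchi identity gives $\de_pG=-\de_p\omega'$, which vanishes on $\ker\omega'(t)$ by Lemma \ref{lem1}(iii). As $G$ already lies in the top sector, we may replace $p$ by $p_0$ and $\omega'$ by $\omega_0$ in this statement. Hence $D\rho(G)=0$.

Proposition \ref{prop1} and Theorem \ref{th1} give $H^2(\cC)=0$ in every sector with $\beta>0$. So \eqref{rec} has a solution, and its real part is also a solution. By induction on $\beta+|\nu|$, any solution known on a downward closed set of sectors containing those with $\beta=0$ extends to a completion.

Two solutions of \eqref{rec} differ by a cocycle. In the sector $(k,\emptyset)$ a real cohomology class is determined by its part of charge $k$, which is an arbitrary element of $\cW_k$. This gives the first claim. For the second, keep the sectors of $p$ with $\beta<k$, add \eqref{rep} and its conjugate in the sector $(k,\emptyset)$, and extend.

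Suppose that $\Psi=0$. By Lemma \ref{lem1}(i), the difference in the sector $(k,\emptyset)$ has the form $\de_{p_0}\epsilon+\iota_v\omega_0$. This is the action of an infinitesimal rotation and a diffeomorphism, and exponentiating them removes it. The differences in the sectors $(k,\nu)$ are then removed by induction on $|\nu|$, because $H^1=0$ there.

Conversely, suppose that an equivalence relates $p$ and $p'$ up to sectors with $\beta>k$. If its generator had terms with $\beta<k$, a minimal one would satisfy $\de_{p_0}\epsilon+\iota_v\omega_0=0$. Then $D\epsilon=0$, so $\epsilon=0$ because $H^0=0$, and thus $v=0$. The generator therefore starts at $\beta\ge k$, and the difference in the sector $(k,\emptyset)$ is exact.

Finally, $p_{\rm D}$ is itself a completion. Starting from it and applying the three claims for $k=1,2,\dots$ gives the bijection.
\end{proof}

The theorem has several features worth spelling out.
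\begin{itemize}
\item The bijection requires a choice of one reference solution at each step $k\ge2$. The wave function $\Psi_1$ needs no such choice.
\item The recursion preserves charge. The solution can thus be chosen so that the sector $(\beta,\nu)$ contains only the charges $-\beta,-\beta+2,\dots,\beta$. A term of charge $k$ describes $\frac12(\beta+k)$ fivebranes and $\frac12(\beta-k)$ antifivebranes.
\item Terms mixing fivebranes with antifivebranes or with D-branes are unique up to equivalence. They are computed by inverting \eqref{Pinf} and \eqref{Pzero} as geometric series, which involves only differentiation.
\item The Stein condition holds for rigid Calabi-Yau manifolds, for any non-compact one-dimensional $B$, and for any affine $B$. It does not require $B$ to be simply connected, so the completions are invariant under all monodromies around the removed loci.
\end{itemize}

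\section{Relation to topological strings}

\subsection{Real polarization}

Choose a chart with a prepotential $F(X)$. Functions of charge $k$ are sums of the theta series
\begin{equation}
\Theta_\mu[f]=\sum_{\ell\in\IZ^n+\mu/k}e^{-\pi\I k\left(\sigma+(\zeta^\Lambda-2\ell^\Lambda)\tilde\zeta_\Lambda\right)}f(\zeta-\ell),
\qquad \mu\in(\IZ/k\IZ)^n .
\end{equation}
On the kernel $f(x)$ the operator $T_\Lambda$ acts as $\p/\p x^\Lambda-2\pi\I kF_{\Lambda\Sigma}x^\Sigma$. Define
\begin{equation}
\Delta=N_{\Lambda\Sigma}\bar X^\Lambda\bar X^\Sigma,\qquad
\eta=\frac{K_\Lambda x^\Lambda}{\sqrt\Delta},\qquad
f_{\rm G}=e^{\pi\I kF_{\Lambda\Sigma}x^\Lambda x^\Sigma},\qquad
f_{\rm W}=f_{\rm G}\,e^{-\pi k\eta^2}.
\end{equation}
Here $\Delta\ne0$, since otherwise ${\rm Re}\,X$ and ${\rm Im}\,X$ would span a positive two-plane for $N$. The Gaussian $f_{\rm W}$ is annihilated by $\bar T$ and $T_a$, so $\vartheta_\mu=\Theta_\mu[f_{\rm W}]$ is a basis of $\cF^0$. In terms of the usual period matrix, $f_{\rm W}=\exp(\pi\I k\bar{\mathcal N}_{\Lambda\Sigma}x^\Lambda x^\Sigma)$.

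\begin{proposition}\label{prop2}
Let $g_\mu=K\Delta^{-1/2}\,T^{-1}\vartheta_\mu$. In the chart, the wave functions are exactly the sums $\Psi=\sum_\mu U^\mu(x)g_\mu$ with
\begin{equation}\label{U}
U^\mu=\exp\Bigl(2\pi\I k\sum_{j\ge3}\frac{t^{j-2}}{j!}\,(x\!\cdot\!\p)^jF(X)\Bigr)\sum_{m\ge-1}t^m\,\Phi^\mu_m(X+tx),
\end{equation}
expanded in $t$, where $\Phi^\mu_m$ are arbitrary holomorphic functions of homogeneity degree $\frac{k\chi}{24}-m$. With $\Phi^\mu=\sum_m\Phi^\mu_m$, the potential is
\begin{equation}\label{pen}
\varphi=\sum_\mu\sum_{\ell\in\IZ^n+\mu/k}\int\frac{t\,\de t}{2\pi\I\sqrt k}\;
e^{-\pi\I k\left(\tilde\alpha+(\xi^\Lambda-2\ell^\Lambda)\tilde\xi_\Lambda\right)+2\pi\I kF(\xi-\ell)}\,\Phi^\mu(\xi-\ell).
\end{equation}
The integral is taken order by order, along the line $t\sqrt\Delta\in\eta+\I\IR$.
\end{proposition}

\begin{proof}
We first claim that in $\cG$
\begin{equation}\label{flat}
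T_\Lambda g_\mu=0,\qquad \bar\p_\Lambda g_\mu=0,\qquad
\bigl(\p_\Lambda-\pi\I kF_{\Lambda\Sigma\Gamma}x^\Sigma x^\Gamma\bigr)g_\mu=0 .
\end{equation}
The function $f_{\rm G}$ obeys these equations. Hence $I=f_{\rm G}\int_0^\eta e^{-\pi kv^2}\de v$ obeys them up to polynomials times $f_{\rm W}$, and $TI=K\Delta^{-1/2}f_{\rm W}$. The first two operators in \eqref{flat} commute with $T$, and the commutator of the third with $T$ is $T_\Lambda$. Applying $T$ to the three relations for $I$ thus gives identities between states of finite level. Since $T$ is invertible on $\cF_T$, they imply the same relations for $K\Delta^{-1/2}T^{-1}f_{\rm W}$. This proves \eqref{flat}.

The $T_\Lambda$ are locally nilpotent on $\cG$ and $[T_\Lambda,x^\Sigma]=\delta_\Lambda^\Sigma$. So every element of $\cG$ is uniquely $\sum_\mu U^\mu(x)g_\mu$ with polynomial $U^\mu$, and \eqref{wave} becomes
\begin{equation}\label{eqU}
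\bar\p_\Lambda U=0,\qquad
\Bigl(\p_\Lambda+\pi\I kF_{\Lambda\Sigma\Gamma}x^\Sigma x^\Gamma-\frac1t\,\frac{\p}{\p x^\Lambda}\Bigr)U=0 .
\end{equation}
The second equation determines $U$ from its value at $x=0$, and is solved by \eqref{U}. The first makes this value holomorphic, and $J$-invariance fixes its degree.

Next, \eqref{hat} replaces $U(x)$ by $U(x-t\bar X)$ and $g_\mu$ by $e^{-\pi kK}K\Delta^{-1/2}S^{-1}\vartheta_\mu$. On the other hand, insert \eqref{darb} into \eqref{pen} and expand $F$ and $\Phi$ around $X/t$. The poles in the exponent cancel, and so does the factor $t^{k\chi/24}$. What remains is $\Theta_\mu$ applied to
\begin{equation}
\int\frac{t\,\de t}{2\pi\I\sqrt k}\;U^\mu(x-t\bar X)\;e^{-\pi kK}f_{\rm W}\,e^{\pi k(\eta-t\sqrt\Delta)^2}.
\end{equation}
Both \eqref{phi} and \eqref{pen} are therefore linear functionals of $tU^\mu(x-t\bar X)$, which at each order is a polynomial in $t$ and $x$. Both commute with $x$. Both send $1$ to $e^{-\pi kK}\vartheta_\mu/2\pi k\sqrt\Delta$. Finally, both send $t^j$ to $(-T/2\pi kK)^j$ applied to this value. For \eqref{phi} this is the expansion of $S^{-1}$, and for \eqref{pen} it holds because $S$ annihilates $f_{\rm W}e^{\pi k(\eta-t\sqrt\Delta)^2}$. So the two functionals agree.
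\end{proof}

The integrand of \eqref{pen} has the form of the transition functions that \cite{APP,AB23} obtained from S-duality. The Gaussian integral which converts $f_{\rm G}$ into $f_{\rm W}$ is the auxiliary integral of \cite{DVV}. Here its variable is the twistor coordinate.

\subsection{Holomorphic anomaly}

Put $W=\exp\bigl(-\frac{1}{4\pi k}N^{\Lambda\Sigma}\p_{x^\Lambda}\p_{x^\Sigma}\bigr)U$ and raise indices with the inverse matrix $N^{\Lambda\Sigma}$. This conjugation replaces $x^\Lambda$ by $x^\Lambda-N^{\Lambda\Sigma}\p_{x^\Sigma}/2\pi k$. Using $\p_\Gamma N^{\Lambda\Sigma}=-\I F_\Gamma{}^{\Lambda\Sigma}$, one finds that \eqref{eqU} is equivalent to
\begin{equation}\label{bcov}
\begin{split}
&\Bigl[\bar\p_\Lambda+\frac{\I}{4\pi k}\,\bar F_\Lambda{}^{\Sigma\Gamma}\frac{\p^2}{\p x^\Sigma\p x^\Gamma}\Bigr]W=0,\\
&\Bigl[\p_\Lambda-\frac1t\,\frac{\p}{\p x^\Lambda}-\frac12\,\p_\Lambda\log\det N-\I F_{\Lambda\Sigma}{}^\Gamma x^\Sigma\frac{\p}{\p x^\Gamma}+\pi\I kF_{\Lambda\Sigma\Gamma}x^\Sigma x^\Gamma\Bigr]W=0 .
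\end{split}
\end{equation}
Since $X^\Lambda F_{\Lambda\Sigma\Gamma}=0$, passing to the variable $\sqrt{8\pi k}\,(x+X/t)$ removes the term with $1/t$. The result is exactly the system (2.47)--(2.48) of \cite{GNP}. These are the holomorphic anomaly equations of \cite{BCOV}, in the wave function form that goes back to \cite{Wit}. Thus the anomaly equations are the Lax equations of the c-map, and $t$ plays the role of the topological string coupling.

There is a non-trivial check. The B-model partition function on $\mathfrak Y$ solves these equations and has the prefactor $\lambda^{-1-\chi/24}$, where $\lambda$ is its coupling \cite{BCOV,GNP}. (The Euler characteristic in the formulae of these papers is that of the mirror, $-\chi$.) In any chart it is therefore an element of $\cW_1$, with $\Phi=\exp\sum_{g\ge1}F_g$, and it starts at $m=-1$. This is precisely the most singular behavior that the QK condition allows. The term $\chi/24$ is reproduced by the one-loop coefficient $c$, and the term $1$ by the simple pole of the contact form \eqref{p0}.

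\subsection{Moduli space metric}

By \eqref{rep}, the correction of charge $k$ can be placed entirely in $p^+$. It vanishes on $\nabla_\Lambda$ and $\bar T_\Lambda$, and
\begin{equation}
\delta p^+(T_\Lambda)=-\frac{\I}{4r}\,\nabla_\Lambda\varphi,\qquad
\delta p^+(\bar\nabla_\Lambda)=\frac{\I}{4r}\,\bar T_\Lambda\varphi .
\end{equation}
The metric follows algebraically from the curvature. Let us extract its leading term, neglecting corrections of relative size $r^{-1/2}$ in the perturbative norm. Derivatives then act only on $e^{-\pi kK-\pi\I k\sigma}$. Since $\bar u(T_\Lambda)=\I K_\Lambda$, we get
\begin{equation}
\delta p^+\simeq\frac{\pi k}{2r}\,\varphi\,\bar u,\qquad
\delta\omega^+\simeq-\frac{\pi^2k^2}{2r}\,\varphi\,(\de K+\I\cS)\wedge\bar u .
\end{equation}
By \eqref{p0}, $u$ enters $\omega_0^+$ through $-(\de K+\I\cS)\wedge u/8\I rK$. It enters $\omega_0^3$ through $u\wedge\bar u$ and does not enter $\omega_0^-$. The deformation is thus the change of coframe $u\mapsto u+4\pi^2\I k^2K\varphi\,\bar u$. The c-map metric contains $u\bar u/rK$, so
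\begin{equation}\label{metric}
\delta\,\de s^2\simeq\frac{4\pi^2\I k^2}{r}\,\varphi\,\langle\bar\Omega,\de C\rangle^2+{\rm c.c.},\qquad
\varphi\simeq\frac{e^{-\pi kK}}{2\pi k\sqrt\Delta}\sum_\mu\Phi^\mu_{-1}(X)\,\vartheta_\mu ,
\end{equation}
where the second formula assumes $\Phi_{-1}\ne0$. The correction is a square, in line with \cite{AB23}, and its relative size is $r^{1+k\chi/48}e^{-4\pi kr}$. For $k=1$ the equation is linear, so no completion has a larger one-fivebrane term, up to equivalence.

\subsection{Example: universal hypermultiplet}

Take $n=1$ and $F=-\I X^2/4$, so that $K=|X|^2=4(r+c)$. Put $s=\frac{k\chi}{24}-m$ and $c_j=s(s-1)\cdots(s-j+1)$. For any $\vartheta\in\cF^0$ independent of $X$, the equations \eqref{wave} are solved by
\begin{equation}
\Psi=X^{s+1}\sum_{j\ge0}c_j\,t^{m+j}\,T^{-j-1}\vartheta .
\end{equation}
The variation of the Przanowski function is proportional to $r^{-1}$ times the integral of the transition function against $\de t/t$ \cite{APV}. This integral is the coefficient of $t^0$ in $\hat\Psi$. For $m=1$, where $s=-1-8\pi kc$, it equals
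\begin{equation}
e^{-\pi kK}X^{s+1}\vartheta\sum_{j\ge0}\frac{c_j}{(2\pi kK)^{j+1}}
\ \sim\ e^{4\pi k(r+c)}X^{-8\pi kc}\,\vartheta\int_1^\infty\frac{e^{-8\pi k(r+c)v}}{v^{1+8\pi kc}}\,\de v .
\end{equation}
This reproduces, to all orders in $1/r$, the fivebrane solution of \cite{ASV} quoted in chapter 7 of \cite{Rev}, with the Gaussian summed over its Heisenberg images.

\section*{Conclusions}

We have described all fivebrane completions of the type IIA hypermultiplet metric that admit an expansion of the form \eqref{trans}. The free data are wave functions obeying the holomorphic anomaly equations. Over a Stein base the non-linear QK condition places no further constraint on them, and it fixes everything else. The following questions are left open.
\begin{itemize}
\item Our series are formal. They already diverge in the last example, and so does the sum over D-brane charges \cite{PV}. A resummation is needed before one can address the singularity at $r=-2c$. It may well impose conditions that are invisible order by order.
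\item The sectors containing D-instantons were constructed away from the walls of marginal stability. We have not given an expansion that is uniform across a wall.
\item The QK condition does not select the wave functions. The natural choice for $\Psi_1$ is the B-model partition function. Its global existence requires the shift of the NS-axion under monodromies to match the multiplier of $e^{F_1}$, as discussed in \cite{APP}. For $k>1$ one needs further input, presumably from S-duality.
\item If $B$ is not Stein, the obstructions to \eqref{rec} lie in the groups $H^1(B,\cE_{k,m})$. We do not know whether they can be non-zero.
\end{itemize}

\end{document}
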